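# A complete criterion for duality dynamics, and embeddings into Hopf algebras with surjective antipode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which chains of coalgebras and anti-morphisms are realized by the antipode of a Hopf algebra. There are two obstructions, and each involves only one step of the chain. This classifies the possible behaviour of the iterated duals of a finite-dimensional comodule. We also prove that every Hopf algebra $K$ embeds in a Hopf algebra $H$ with surjective, non-injective antipode such that every morphism to $H$ from a Hopf algebra with bijective antipode lands in $K$.

## 1. Introduction

We work over an arbitrary field $k$ and write $\Delta c=c_1\otimes c_2$. An *anti-morphism* $C\to D$ of coalgebras is a morphism $C\to D^{\rm cop}$. Following [C1], a *skew chain* $\mathbf C$ is a sequence of coalgebras $C^r$, $r\in\mathbb Z$, with anti-morphisms $\theta:C^r\to C^{r+1}$. Half-infinite chains are included by allowing $C^r=0$.

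Call $\mathbf C$ *realizable* if there are a Hopf algebra $H$, with antipode $S$, and injective coalgebra maps $\iota_r:C^r\to H$ such that $S\iota_r=\iota_{r+1}\theta$. The basic example is the chain of coefficient coalgebras of the comodules $V,V^*,V^{**},\dots$.

### Previous results

Takeuchi [Ta] proved that a coalgebra embeds in its free Hopf algebra, and Nichols [Ni] found a basis of the free Hopf algebra on a matrix coalgebra. Schauenburg [Sc] constructed a surjective, non-injective antipode by collapsing a $4\times4$ matrix coalgebra to a block triangular one. The strongest statements I know are Chirvasitu's [C1].

**(A)** An increasing sequence of subspace lattices of $V$ occurs as the sequence of subcomodule lattices of the iterated duals of $V$, provided all minimal subquotients have dimension at least $2$. This is deduced from a realizability statement for block triangular matrix coalgebras with blocks of size at least $2$.

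**(B)** Some nontrivial Hopf algebra with surjective antipode receives no nontrivial morphism from a Hopf algebra with bijective antipode.

Statement (A) needs a further hypothesis, as explained in Remark 5. Citations of [C1] refer to the arXiv version. I have not compared it with the text of the journal version, whose abstract mentions only (B).

### New results

Let $\theta:C\to D$ be a morphism or anti-morphism. Corestriction turns $C$-comodules into $D$-comodules, switching sides in the second case. A linear map is *$\theta$-colinear*, and a subspace is *$\theta$-stable*, if it is colinear, respectively a subcomodule, after corestriction.

**Definition.** The map $\theta$ is *admissible* if, after extending scalars to $\bar k$, the following hold for both left and right $C$-comodules.

- **(M)** Every $\theta$-colinear map between $C$-comodules is $C$-colinear.
- **(L)** Every $\theta$-stable line in a $C$-comodule is a $C$-subcomodule.

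It suffices to test finite-dimensional comodules. Injective maps are admissible, and so are composites of admissible maps.

**Theorem 1.** *A skew chain is realizable if and only if each of its maps is admissible.*

The coalgebras are arbitrary, the maps need not be surjective, and one-dimensional comodules are allowed. Necessity is easy, and is essentially contained in [C2, Lemma 1.1 and Proposition 2.1] and [C1, Remark 1.15]. The new content is that there is no other obstruction.

To apply this to one comodule, fix a finite-dimensional space $V$ and $d\in\mathbb Z\cup\{-\infty\}$. An *orbit* on $V$ consists of a Hopf algebra $H$ and right comodules $V_r$, $r\ge d$, with $V_{r+1}=V_r^*$. The underlying space is $V$ for even $r$ and $V^*$ for odd $r$.

The *$r$-th algebra* $A_r\subseteq\operatorname{End}V$ of the orbit is the image of $H^*$ acting on $V_r$, transposed if $r$ is odd. The *$r$-th lattice* consists of the $A_r$-invariant subspaces. These are the subcomodules of $V_r$, or their annihilators if $r$ is odd.

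**Corollary 2.** *Unital subalgebras $A_r\subseteq\operatorname{End}V$ are the algebras of an orbit if and only if, for every $r$, we have $A_{r+1}\subseteq A_r$ and:*

1. *multiplication $A_r\otimes_{A_{r+1}}A_r\to A_r$ is bijective;*
2. *for each algebra map $\chi:A_{r+1}\to\bar k$, the spaces $A_r\otimes_{A_{r+1}}\bar k_\chi$ and $\bar k_\chi\otimes_{A_{r+1}}A_r$ have $\bar k$-dimension at most $1$.*

**Corollary 3.** *An increasing sequence of flags $\mathcal L_r$ in $V$, each containing $0$ and $V$, is the sequence of lattices of an orbit if and only if the following holds. Whenever $U\subset U'$ lie in $\mathcal L_{r+1}$ and $\dim U'/U=1$, either both or neither lie in $\mathcal L_r$.*

For example, there is a simple $5$-dimensional comodule whose dual is uniserial with factors of dimensions $2,1,2$. Proposition 10 gives a combinatorial criterion for all distributive lattices.

Our second theorem extends (B), which is the case $K=k$, to every Hopf algebra.

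**Theorem 4.** *Let $K$ be any Hopf algebra and let $N\ge1$. Then $K$ is a proper Hopf subalgebra of a Hopf algebra $H$ such that:*

1. *the antipode of $H$ is surjective and not injective;*
2. *every $H$-comodule of dimension at most $N$ is a $K$-comodule;*
3. *every Hopf morphism $B\to H$, where $B$ has bijective antipode, has image in $K$.*

Thus surjectivity of the antipode places no restriction on Hopf subalgebras. Also, every Hopf algebra with bijective antipode is the cofree such Hopf algebra, in the sense of [C2], on one whose antipode is surjective but not injective.

**Remark 5.** Condition (M) is missing from (A). Let $V=U\oplus U'$ with $\dim U=\dim U'=2$. Take $\mathcal L_0=\{0,V\}$ and $\mathcal L_r=\{0,U,U',V\}$ for $r\ge1$. This satisfies the hypothesis of (A). It does not occur, because the inverse of a block diagonal matrix is block diagonal.

For the same reason, all generating matrices in [C1, Example 1.21], the example offered for (B), split into $2\times2$ blocks. The resulting antipode is bijective. Our proofs use no result of [C1], so Theorem 4 also supplies a proof of (B).

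## 2. Necessity, and the free Hopf algebra on a chain

A finite-dimensional comodule over a Hopf algebra is given by a *multiplicative matrix* $X$, meaning that $\Delta x_{ij}=\sum_a x_{ia}\otimes x_{aj}$ and $\varepsilon(x_{ij})=\delta_{ij}$. Applying $S$ entrywise gives $X^{-1}$.

For a scalar matrix $f$, the equation $Y^{-1}f=fX^{-1}$ implies $Yf=fX$. So $S$ satisfies (M). If a column vector $v$ spans an $S$-stable line, then $X^{-1}v=vg$ with $g$ grouplike, hence invertible. Thus $Xv=vg^{-1}$. The same works for rows, so $S$ satisfies (L).

These arguments also apply over $\bar k$. In a realization, $\iota_{r+1}\theta=S\iota_r$ is therefore admissible, and hence so is $\theta$. This proves necessity in Theorem 1.

For any skew chain, let $H(\mathbf C)$ be the quotient of the tensor bialgebra $T(\bigoplus_r C^r)$ by the relations
$$c_1\theta(c_2)=\varepsilon(c)=\theta(c_1)c_2.\tag{1}$$
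They generate a biideal, since
$$\Delta(c_1\theta(c_2))=c_1\theta(c_4)\otimes c_2\theta(c_3),\qquad \Delta(\theta(c_1)c_2)=\theta(c_2)c_3\otimes\theta(c_1)c_4.$$
The algebra anti-endomorphism extending $\theta$ sends the relations for $c$ to those for $\theta(c)$. It therefore descends to an antipode. This is the free Hopf algebra on $\mathbf C$ of [C1].

We must show that each $C^r\to H(\mathbf C)$ is injective when the maps are admissible. The presentation commutes with field extension, so **in Sections 3 and 4 we assume $k=\bar k$.**

## 3. A Poincaré–Birkhoff–Witt theorem for partial chains

**Proposition 6.** *Let $E^r\subseteq C^r$ be subcoalgebras and let $\theta:E^r\to C^{r+1}$ be admissible anti-morphisms. Assume:*

**(G)** *No intersection $\theta(E^{r-1})\cap E^r$ contains a grouplike element.*

*Put $W=\bigoplus_r C^r$, and let $U$ be the quotient of $T(W)$ by the relations (1) for all $c\in E^r$ and all $r$. Then $W\to U$ is injective.*

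We first compute the syzygies of the homogeneous relations, and then deform.

### 3.1. Notation

We use three standard facts. Here $Y$ is a vector space, and $C\otimes Y$ carries the left and right regular coactions.

- A colinear map into $C\otimes Y$ is determined by its composite with $\varepsilon\otimes1$. A subcomodule whose coefficients lie in a subcoalgebra $G$ is contained in $G\otimes Y$.
- A simple subcoalgebra is $G\cong V^*\otimes V$, where $V$ is its simple right comodule. Write $x(f,v)$ for the matrix coefficient corresponding to $f\otimes v$, so $\varepsilon(x(f,v))=f(v)$. The left coaction is on $V^*$ and the right coaction is on $V$. Every nonzero subbicomodule of $C\otimes Y$ contains some $G\otimes y$ with $G$ simple and $y\ne0$.
- If $T$ is a simple comodule and $j_1,\dots,j_m:T\to M$ are linearly independent colinear maps, then the induced map $T^m\to M$ is injective.

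Call a simple coalgebra *large* if its dimension exceeds $1$.

Let $R\subseteq W\otimes W$ be spanned by the elements
$$a(c)=c_1\otimes\theta(c_2),\qquad b(c)=\theta(c_1)\otimes c_2\qquad(c\in E^r).$$
The counit shows that $a$ and $b$ are injective, and $R=\bigoplus_r\big(a(E^r)\oplus b(E^r)\big)$.

The algebra $\Gamma=T(W)/(R)$ is graded by finite sequences of integers: $\Gamma_{(r_1,\dots,r_n)}$ is the image of $C^{r_1}\otimes\dots\otimes C^{r_n}$. Write $\mu$ for multiplication, and put
$$N_{r,w}=\ker\big(\mu:C^r\otimes\Gamma_w\to\Gamma_{(r,w)}\big).$$
Define three maps on $E^r\otimes\Gamma_w$:
$$
\begin{aligned}
\alpha_{r,w}(c\otimes\gamma)&=c_1\otimes\theta(c_2)\gamma&&\in E^r\otimes\Gamma_{(r+1,w)},\\
\sigma_{r,w}(c\otimes\gamma)&=c_1\otimes c_2\gamma&&\in E^r\otimes\Gamma_{(r,w)},\\
\beta_{r,w}(c\otimes\gamma)&=\theta(c_1)\otimes c_2\gamma&&\in C^{r+1}\otimes\Gamma_{(r,w)}.
\end{aligned}
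$$
The maps $\alpha$ and $\sigma$ are left colinear. Corestricting the left coaction makes $E^r\otimes\Gamma_w$ a right $C^{r+1}$-comodule, and $\beta$ is colinear for this structure.

The kernel of $W\otimes\Gamma\to\Gamma$ is the image of $R\otimes\Gamma$. This gives three cases.

- If $w=(r+1,w')$, then $N_{r,w}=\operatorname{im}\alpha_{r,w'}$. It is a **left** subcomodule of $E^r\otimes\Gamma_w$.
- If $w=(r-1,w')$, then $N_{r,w}=\operatorname{im}\beta_{r-1,w'}$. It is a **right** subcomodule of $\theta(E^{r-1})\otimes\Gamma_w$.
- Otherwise $N_{r,w}=0$.

We have $\sigma\alpha=0$, $\beta=(\theta\otimes1)\sigma$ and $(\varepsilon\otimes1)\beta=\mu$. Consequently
$$\ker\sigma_{r,w}=\ker\beta_{r,w}=N_{r,w}=\operatorname{im}\alpha_{r,w'}\quad\text{if }w=(r+1,w').\tag{2}$$

### 3.2. The remaining kernels

**Lemma 7.** *For all $r$ and $w$:*

(a) *If $w$ does not begin with $r$, then $\alpha_{r,w}$ is injective.*

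(b) *If $c\neq0$ lies in a large simple subcoalgebra $G\subseteq C^r$ and $0\ne\gamma\in\Gamma_{(r+1,w)}$, then $c\gamma\ne0$.*

*Proof.* We use induction on the length of $w$, for all $r$ simultaneously.

(a) Suppose the left subcomodule $Z=\ker\alpha_{r,w}$ is nonzero. Then $Z'=(\theta\otimes1)Z$ is a right subcomodule of $C^{r+1}\otimes\Gamma_w$. It is nonzero because $(\varepsilon\otimes1)Z\ne0$. Applying $\varepsilon\otimes1$ to $\alpha(Z)=0$ gives $Z'\subseteq N_{r+1,w}$.

Hence $w=(r+2,w')$, and $N_{r+1,w}$ is a left subcomodule. It therefore contains the subbicomodule generated by $Z'$. That subbicomodule contains some $G\otimes\gamma\ne0$ with $G\subseteq\theta(E^r)\cap E^{r+1}$ simple. By (G), $G$ is large. This contradicts (b) for $(r+1,w')$.

(b) Suppose $c\gamma=0$. Then $c\otimes\gamma\in\operatorname{im}\alpha_{r,w}$, so $G\subseteq E^r$. Write $G=V^*\otimes V$.

*Case 1: $w$ does not begin with $r+2$.* Then $N_{r+1,w}$ is a right subcomodule. So $\Gamma_{(r+1,w)}$ has the right coaction $\rho(d\eta)=d_1\eta\otimes d_2$. Every $\sum y\otimes z\in\operatorname{im}\alpha_{r,w}$ satisfies
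$$\sum y_1\otimes z\otimes\theta(y_2)=\sum y\otimes\rho(z).$$
Indeed, on $\alpha(e\otimes\eta)$ both sides equal $e_1\otimes\theta(e_3)\eta\otimes\theta(e_2)$. For $c\otimes\gamma$, this identity shows that $kc$ is a $\theta$-stable line in the right comodule $G$. By (L) it is a right coideal, which is impossible since $G$ is large.

*Case 2: $w=(r+2,w')$.* The elements of $G$ annihilating $\gamma$ form a nonzero left coideal. We can therefore choose a basis $v_1,\dots,v_n$ of $V$, with matrix coefficients $x_{ij}$, such that $x_{11}\gamma=0$.

By (a), the colinear map $\alpha_{r,w}$ is injective. So the preimage of $x_{11}\otimes\gamma$ lies in $G\otimes\Gamma_w$. Write it as $\sum x_{il}\otimes\xi_{il}$. Comparing coefficients of $x_{1j}$ gives
$$\sum_l\theta(x_{jl})\xi_{1l}=\delta_{j1}\gamma.$$
Thus $\sum_l v_l\otimes\xi_{1l}$ is a nonzero element of
$$Z=\Big\{\sum v\otimes\eta\in V\otimes\Gamma_w:\ \sum\theta(x(f,v))\eta=0\text{ whenever }f(v_1)=0\Big\}.$$

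Regard $V$ as a left $C^{r+1}$-comodule by corestriction. Each map $v\mapsto\theta(x(f,v))$ is left colinear, and $N_{r+1,w}$ is a left subcomodule. Hence $Z$ is a subcomodule.

A simple subcomodule of $Z$ is the image of a map
$$T\ni t\longmapsto\sum_{p=1}^m j_p(t)\otimes\eta_p,$$
where $T$ is simple, the colinear maps $j_p:T\to V$ are linearly independent, and $\eta_1\ne0$. Since $V$ is simple over $E^r$ and $\dim V>1$, condition (L) gives $\dim T\ge2$.

It follows that $j_1(T)\not\subseteq kv_1+\sum_{p>1}j_p(T)$. Choose $f$ vanishing on the latter space, and $t$ with $f(j_1t)\ne0$. Then $d=\theta(x(f,j_1t))$ is nonzero, lies in the large coefficient coalgebra of $T$, and satisfies $d\eta_1=0$. This contradicts (b) for $(r+1,w')$. ∎

**Lemma 8.** *For all $r$ and $w$:*

(a) *If $w$ does not begin with $r+1$, then $\mu$ is injective on every simple right $C^{r+1}$-subcomodule of $E^r\otimes\Gamma_w$, and $\beta_{r,w}$ is injective.*

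(b) *If $X$ is a proper right coideal of a simple subcoalgebra of $C^{r+1}$, then $\mu$ is injective on $X\otimes\Gamma_{(r,w)}$.*

*Proof.* Again we use induction on the length of $w$.

(a) Let $T$ be such a subcomodule, and suppose $\mu(t)=0$ with $0\ne t\in T$. Then $w=(r-1,w')$, and $N_{r,w}$ is a right $C^r$-subcomodule.

The $C^{r+1}$-colinear maps $\lambda:T\to E^r\otimes\Gamma_w$ form a right $E^r$-comodule through the right regular coaction. Evaluation at any vector is colinear. So the maps with $\lambda(t)\in N_{r,w}$ form a subcomodule, which is nonzero because it contains the inclusion.

Choose $\lambda\ne0$ in a simple subcomodule of it. Then $\lambda(T)\subseteq G\otimes\Gamma_w$ for a simple subcoalgebra $G=V^*\otimes V$ of $E^r$. Since $0\ne\lambda(t)\in N_{r,w}$, we also have $G\subseteq\theta(E^{r-1})$. By (G), $G$ is large.

Let $j_1,\dots,j_m$ be a basis of the $C^{r+1}$-colinear maps $T\to V^*$. Then $m\ge1$ and $m\dim T\le\dim V$. Condition (L) gives $\dim T\ge2$, so $F=\operatorname{span}\{j_p(t)\}$ is a proper subspace of $V^*$. But
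$$0\ne\lambda(t)\in(F\otimes V)\otimes\Gamma_w,\qquad\mu(\lambda(t))=0.$$
This contradicts (b) for $(r-1,w')$.

Finally, $\ker\beta_{r,w}$ is a subcomodule killed by $\mu$. It has no simple subcomodule, so it is zero.

(b) Write the simple coalgebra as $V^*\otimes V$, and $X=F\otimes V$ with $F\subsetneq V^*$. If the assertion fails, then $(X\otimes\Gamma_{(r,w)})\cap\operatorname{im}\beta_{r,w}$ contains a simple right subcomodule $T$. It has the form
$$T=\Big\{\sum_p x(f_p,v)\otimes\gamma_p:\ v\in V\Big\}\cong V,\qquad f_p\in F.$$
A nonzero $v\in F^\perp$ gives $0\ne t\in T$ with $(\varepsilon\otimes1)t=0$. Write $t=\beta(\xi)$, so that $\mu(\xi)=0$.

If $w$ begins with $r+1$, then (2) gives $t=0$. Otherwise $\beta$ is injective, and $\xi$ is a nonzero element of the simple subcomodule $\beta^{-1}(T)$, contrary to (a). Both cases are impossible. ∎

**Lemma 9.** *For all $r$ and $w$, $\ker\alpha_{r,(r,w)}\subseteq\operatorname{im}\sigma_{r,w}$.*

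*Proof.* Put $Z=\ker\alpha_{r,(r,w)}$ and $Y=\operatorname{im}\sigma_{r,w}$. Both are left subcomodules of $E^r\otimes\Gamma_{(r,w)}$.

By (2) and Lemma 8(a), $\ker\beta_{r,w}=\ker\sigma_{r,w}$ for every $w$. So $\theta\otimes1$ maps $Y$ bijectively onto $\operatorname{im}\beta_{r,w}=N_{r+1,(r,w)}$. It maps $Z$ into the same space. Hence there is a $\theta$-colinear map $\phi:Z\to Y$ with $(\theta\otimes1)\phi=(\theta\otimes1)|_Z$.

By (M), $\phi$ is $E^r$-colinear. It has the same composite with $\varepsilon\otimes1$ as the inclusion of $Z$, so it equals that inclusion. ∎

### 3.3. Proof of Proposition 6

Let $Q\subseteq(R\otimes W)\cap(W\otimes R)$ be spanned by the elements
$$c_1\otimes\theta(c_2)\otimes c_3,\qquad\theta(c_1)\otimes c_2\otimes\theta(c_3)\qquad(c\in E^r).$$
The natural map $R\otimes\Gamma\to W\otimes\Gamma$ is the direct sum of all the $\alpha_{r,w}$ and $\beta_{r,w}$. Equation (2) and Lemmas 7–9 therefore show that
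$$Q\otimes\Gamma\longrightarrow R\otimes\Gamma\longrightarrow W\otimes\Gamma\quad\text{is exact.}\tag{3}$$

Define $\kappa:R\to k$ by $\kappa(a(c))=\kappa(b(c))=\varepsilon(c)$. Then $\kappa\otimes1=1\otimes\kappa$ on $Q$: both send the displayed elements to $c$ and $\theta(c)$, respectively. What remains is the usual PBW argument (compare [BG, PP]), which we give in full.

Let $J_n\subseteq T(W)$ be spanned by the elements $s(\rho-\kappa(\rho))t$, where $\rho\in R$ and $\deg s+\deg t\le n-2$. We claim that
$$J_n\cap T(W)_{\le n-1}=J_{n-1}\qquad(n\ge1).$$
This is clear for $n=1$. For $n\ge2$, an element of the left side is congruent modulo $J_{n-1}$ to
$$z=u+y-(\kappa\otimes1)y,\qquad u\in WJ_{n-1},\quad y\in R\otimes W^{\otimes(n-2)}.$$
The degree $n$ part of $z$ vanishes, so $y$ maps to zero in $W\otimes\Gamma$. By (3), $y$ is a sum of elements of $Q\otimes W^{\otimes(n-3)}$ and elements $\rho s\rho't$ with $\rho,\rho'\in R$.

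For a summand $y'$ of the first kind, $y'-(\kappa\otimes1)y'\in WJ_{n-1}$ by the identity on $Q$. For one of the second kind,
$$(\rho-\kappa\rho)s\rho't=\rho s(\rho'-\kappa\rho')t+\kappa(\rho')(\rho-\kappa\rho)st-\kappa(\rho)s(\rho'-\kappa\rho')t,$$
which lies in $WJ_{n-1}+J_{n-2}$. Modulo $J_{n-1}$, therefore, $z$ lies in
$$WJ_{n-1}\cap T(W)_{\le n-1}=W\big(J_{n-1}\cap T(W)_{\le n-2}\big)=WJ_{n-2}\subseteq J_{n-1},$$
by induction. This proves the claim. The defining ideal $\bigcup_nJ_n$ of $U$ thus meets $k\oplus W$ in $J_1=0$. ∎

## 4. Proof of Theorem 1

Let all maps of $\mathbf C$ be admissible. After shifting indices, it suffices to prove that $C^0\to H(\mathbf C)$ is injective.

A *solution* of a chain in an algebra $U$ is a family of linear maps $f_r:C^r\to U$ such that $f_{r+1}\theta$ is the convolution inverse of $f_r$. Solutions are the same as algebra maps $H(\mathbf C)\to U$, and they pull back along morphisms of chains. We need a solution with $f_0$ injective.

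**Step 1: combine all later maps into one.** Let $D=\varinjlim(C^1\to C^3\to\cdots)$, and let $\vartheta:C^0\to D$ be the induced anti-morphism. On any finite-dimensional subcoalgebra, $\vartheta$ has the same kernel as $\theta^n$ for large odd $n$. Colinearity and stability after corestriction depend only on this kernel. Hence $\vartheta$ is admissible.

**Step 2: lift the grouplikes.** Put $C=C^0\oplus\bigoplus_g kg$, where $g$ runs over the grouplikes of $D$ that are not images of grouplikes of $C^0$. Extend $\vartheta$ by $g\mapsto g$. We check that it remains admissible.

A finite-dimensional $C$-comodule decomposes as $M\oplus\bigoplus_gM_g$, with $M$ a $C^0$-comodule. By (L), a nonzero $\vartheta$-colinear map $kg\to M$ would produce a grouplike of $C^0$ mapping to $g$. So there is no such map. Dualizing and using (L) on the other side excludes nonzero maps $M\to kg$. There are also none between distinct $kg$.

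Thus $\vartheta$-colinear maps respect the decomposition, and each $\vartheta$-stable line lies in one summand. Both (M) and (L) follow.

**Step 3: apply Proposition 6.** Consider the chain
$$\mathbf J:\qquad\cdots\to C\to C^{\rm cop}\to C\xrightarrow{\ \vartheta\ }D\to D^{\rm cop}\to D\to\cdots,$$
where $\vartheta$ goes from degree $0$ to degree $1$ and all other maps are identities of vector spaces. There is a morphism $\mathbf C\to\mathbf J$, given by $\theta^{-r}$ in degrees $r\le0$ and by the maps to the colimit in positive degrees. It is injective in degree $0$. So it suffices to find a solution of $\mathbf J$ with $f_0$ injective.

Let $G^r$ be the sum of the large simple subcoalgebras of $J^r$. Define $E^r\subseteq P^r\subseteq J^r$ by
$$P^0=E^0=C,\qquad P^1=D,\quad E^1=G^1,\qquad P^r=E^r=G^r\quad(r\ne0,1).$$
The maps $E^r\to P^{r+1}$ are admissible, being injective for $r\ne0$. Condition (G) holds because no $G^r$ contains a grouplike.

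Proposition 6 gives an algebra $U$ and injections $p_r:P^r\to U$ such that $p_{r+1}\theta$ is convolution inverse to $p_r$ on $E^r$.

**Step 4: extend to a solution.** We use Takeuchi's lemma: a linear map from a coalgebra to an algebra is convolution invertible if its restriction to the coradical is [Mo, Lemma 5.2.10]. The coradical of $J^r$ is the direct sum of $G^r$ and the lines spanned by grouplikes.

We construct maps $f_r:J^r\to U$ that extend $p_r$ and send grouplikes to units. Take $f_0=p_0$ and $f_1=p_1$. For a grouplike $g\in C$, the elements $p_0(g)$ and $p_1(\vartheta g)$ are mutually inverse. By Step 2, every grouplike of $D$ is such a $\vartheta g$.

Suppose $f_r$ is given, with $r\ge1$. It is invertible by Takeuchi's lemma. Define $f_{r+1}$ by $f_{r+1}\theta=f_r^{-1}$. This map sends grouplikes to units, and it extends $p_{r+1}$ by uniqueness of inverses on $G^r$.

Likewise, if $f_{r+1}$ is given with $r\le-1$, then $f_{r+1}\theta$ is invertible, and its inverse $f_r$ has the required properties.

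We obtain a solution with $f_0=p_0$ injective. ∎

## 5. Iterated duals of one comodule

The field is again arbitrary.

*Proof of Corollary 2.* The matrices of an orbit satisfy $x^{r+1}_{ji}=S(x^r_{ij})$, which forces $A_{r+1}\subseteq A_r$.

Given a descending chain of algebras, put $C^r=A_r^*$ for even $r$ and $C^r=(A_r^{\rm op})^*$ for odd $r$. Let $\theta$ be restriction. Then $C^r$ is spanned by the coefficients $x^r_{ij}$ of $V$ or $V^*$, and $\theta(x^r_{ij})=x^{r+1}_{ji}$. An orbit with algebras $A_r$ is therefore the same as a realization of this chain.

Condition (M) says that restriction from $A_r$-modules to $A_{r+1}$-modules is full. This is equivalent to condition 1 by [St, Chapter XI, §1], and condition 1 is unaffected by field extension.

Over $\bar k$, an $A_{r+1}$-stable line with character $\chi$ in a left $A_r$-module generates a quotient of $A_r\otimes_{A_{r+1}}\bar k_\chi$. That module, if nonzero, is itself generated by such a line. The same holds on the right. So (L) is equivalent to condition 2, and Theorem 1 applies. ∎

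Now let $\mathcal L_r$ be an increasing sequence of distributive subspace lattices containing $0$ and $V$. In a suitable basis $v_1,\dots,v_n$, all their members are coordinate subspaces [PP, Chapter 1, §7]. Write $i\le_rj$ if every member of $\mathcal L_r$ containing $v_j$ contains $v_i$.

**Proposition 10.** *The $\mathcal L_r$ are the lattices of an orbit if and only if the following hold for every $r$.*

1. *For $i\le_rj$, the set $\{l:i\le_rl\le_rj\}$ is connected when $\le_{r+1}$-comparable elements are joined by edges.*
2. *Suppose $\{p\}$ is an equivalence class of the preorder $\le_{r+1}$. For every $i\ne p$ with $i\le_rp$, there is $q\ne p$ with $i\le_rq\le_{r+1}p$. The same holds with both preorders reversed.*

*Proof.* Let $A_r$ be spanned by the matrix units $e_{ij}$ with $i\le_rj$. It is the only algebra that contains the diagonal matrices and has invariant lattice $\mathcal L_r$.

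Suppose an orbit has lattices $\mathcal L_r$ and algebras $A'_r$. Then $A_r$ is generated by $A'_r$ and the diagonal, hence by $A'_r$ and $A_{r+1}$. Also $A'_{r+1}\subseteq A_{r+1}$. So (M) and (L) pass from $A'_{r+1}\subseteq A'_r$ to $A_{r+1}\subseteq A_r$. Thus the lattices occur if and only if the $A_r$ satisfy Corollary 2.

The space $e_{ii}A_r\otimes_{A_{r+1}}A_re_{jj}$ has generators $e_{il}\otimes e_{lj}$ for $i\le_rl\le_rj$. Its relations identify generators whose middle indices are $\le_{r+1}$-comparable. This gives condition 1.

The characters of $A_{r+1}$ are the maps $\chi_p:a\mapsto a_{pp}$ for singleton classes $\{p\}$. The induced left module is
$$A_re_{pp}\Big/\sum_{q\ne p,\ q\le_{r+1}p}A_re_{qp}.$$
It is generated by $e_{pp}$, and the surviving $e_{ip}$ form a basis. So it has dimension at most $1$ exactly when no $e_{ip}$ with $i\ne p$ survives. Together with the right-hand version, this is condition 2. ∎

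*Proof of Corollary 3.* For flags the preorders are total, so condition 1 is automatic. Singleton classes correspond to steps $U\subset U'=U+kv_p$ of $\mathcal L_{r+1}$.

Write $\overline U$ for the least member of $\mathcal L_r$ containing $U$. The first half of condition 2 says that $\overline{U'}\subseteq\overline U+kv_p$. This is automatic if $U\notin\mathcal L_r$, and it says $U'\in\mathcal L_r$ if $U\in\mathcal L_r$. Dually, the second half says that $U'\in\mathcal L_r$ implies $U\in\mathcal L_r$. ∎

## 6. Proof of Theorem 4

We will iterate the following construction.

**Proposition 11.** *For every Hopf algebra $K$ and every $m\ge2$, there is a Hopf algebra $K'\supsetneq K$ such that:*

(a) *$K\subseteq S(K')$, and $S$ is not injective on $K'$;*

(b) *$\bigcap_nS^n(K')\subseteq K$;*

(c) *every $K'$-comodule of dimension less than $m$ is a $K$-comodule.*

We place multiplicative matrices of $K$ in the middle of larger triangular matrices, as in Sz.-Nagy's unitary dilation. The use of alternating pivots below comes from [C3]. The idea of using tuples with distinct neighbours to prove (c) comes from [C1, Theorem 1.18].

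### 6.1. Construction

Choose a family of multiplicative matrices whose entries span $K$. For each member $u$ of the family, make the following construction, with its own indices and symbols.

Let $I=I_1\sqcup I_2\sqcup I_3$, where $I_2$ indexes $u$ and $|I_1|=|I_3|=m$. Put $u^1=u$ and $u^{r+1}_{ji}=S(u^r_{ij})$. Define $I\times I$ matrices
$$
x^0=\begin{pmatrix}*&*&*\\ *&*&*\\ *&*&*\end{pmatrix},\qquad
x^r=\begin{pmatrix}*&*&*\\0&u^r&*\\0&0&*\end{pmatrix}\ (r\ge1\text{ odd}),\qquad
x^r=\begin{pmatrix}*&0&0\\ *&u^r&0\\ *&*&*\end{pmatrix}\ (r\ge2\text{ even}).
$$
The entries of the starred blocks are distinct new symbols, called *letters* of *level* $r$.

Let $K'$ be obtained from $K$ by freely adjoining all letters and imposing, for $r\ge0$ and $i,j\in I$,
$$\sum_a x^r_{ia}x^{r+1}_{ja}=\delta_{ij}=\sum_a x^{r+1}_{ai}x^r_{aj}.\tag{4}$$
Declare each $x^r$ multiplicative and put $S(x^r_{ij})=x^{r+1}_{ji}$. These formulas agree with the structure of $K$ on entries that are not letters. As in Section 2, they make $K'$ a Hopf algebra.

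If $x^r_{ij}$ is not a letter, the two relations (4) already hold, by triangularity or by the antipode axiom in $K$.

### 6.2. A basis

A letter of positive level has *type* $1$ if one of its indices lies in $I_1$, and type $3$ otherwise. The displayed shapes give the following for $r\ge1$, $\tau\in\{1,3\}$ and $a\in I_\tau$:
$$x^r_{ij}\text{ is a letter of type }\tau\iff x^r_{ia}\text{ and }x^r_{aj}\text{ are both letters of type }\tau.\tag{5}$$

Choose pivots $p^r_\tau\in I_\tau$ for $r\ge0$, with $p^r_\tau\ne p^{r+1}_\tau$. Order the columns of $x^r$ and the rows of $x^{r+1}$ so that $I_2<I_3<I_1$ and $p^r_\tau$ is largest in $I_\tau$. The one exception is $x^0$: order its columns with $p^0_3$ largest, and its rows arbitrarily. Order the letters of each matrix by row and then by column.

As algebra generators, take the letters and a basis $\mathcal B$ of $K^+=\ker\varepsilon$. Extend the orders above to a well-order on these generators. Compare words first by number of letters, then by total length, then lexicographically. This is a well-order compatible with concatenation.

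The leading words of the remaining relations (4) are
$$x^r_{ip}x^{r+1}_{jp}\qquad\text{and}\qquad x^{r+1}_{qi}x^r_{qj},\tag{6}$$
where:

- for $r=0$, we have $p=p^0_3$ and $q=p^0_1$, and $i,j$ are arbitrary;
- for $r\ge1$, the entry $x^r_{ij}$ is a letter of type $\tau$, and $p=q=p^r_\tau$.

In the second case, note that for type $3$ all summands of (4) with $a\in I_1$ vanish. By (5), the second case can also be described by saying that both factors are letters of the same type $\tau$ and the repeated index is $p^r_\tau$.

We apply Bergman's Diamond Lemma [Be, Theorem 1.2]: if all ambiguities are resolvable relative to the order, then the irreducible words form a basis. Our rules are the multiplication table of $\mathcal B$ and the relations with leading words (6). There are no inclusion ambiguities. Overlaps among the first rules resolve by associativity, and the two kinds of rules do not overlap each other.

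No overlap has levels $(r,r+1,r+2)$ or $(r+2,r+1,r)$, because consecutive pivots differ. Put $P=x^r$ and $Q=(x^{r+1})^{\mathsf T}$. Each remaining overlap is a word in an entry of $PQP$ or $QPQ$.

Each such entry contains at most one overlap. For $r=0$ its two inner indices are prescribed by (6). For $r\ge1$ both equal $p^r_\tau$, and (5) determines $\tau$ from the position of the entry.

If an entry contains an overlap, that overlap is its largest word. Indeed, the largest word then has three letters. If one of its adjacent pairs were not leading, replacing that pair by the leading word of the same relation would give a larger word in the entry.

Put $F=PQ-1$ and $F'=QP-1$. For an overlap $z=P_{ia}Q_{ab}P_{bj}$, the identity $FP=PF'$ gives
$$F_{ib}P_{bj}-P_{ia}F'_{aj}=\sum_{a'\ne a}P_{ia'}F'_{a'j}-\sum_{b'\ne b}F_{ib'}P_{b'j}.$$
The right side is a linear combination of rules applied inside words smaller than $z$. Here, for $r\geq1$, the middle-block entries of $F$ and $F'$ are combinations of the multiplication rules of $\mathcal B$. So $z$ is resolvable relative to the order. The identity $QF=F'Q$ handles $QPQ$ in the same way.

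Thus $K'$ has a basis of *normal words*
$$b_0z_1b_1\cdots z_tb_t\qquad(t\ge0,\ z_\ell\text{ letters},\ b_\ell\in\mathcal B\cup\{1\}),$$
subject to $b_\ell\ne1$ whenever $z_\ell z_{\ell+1}$ is one of the words (6). We call such a position $\ell$ *critical*.

### 6.3. Proof of Proposition 11

(a) The basis shows that $K\subsetneq K'$. For $i,j\in I_2$ we have $u_{ij}=S(x^0_{ji})$, so $K\subseteq S(K')$. For $i\in I_1$ and $j\in I_3$, the letter $x^0_{ij}$ is nonzero and $S(x^0_{ij})=0$.

(b) The space $S^n(K')$ lies in the subalgebra generated by $K$ and the letters of level at least $n$. Reductions introduce no new levels. So this subalgebra is spanned by the normal words whose letters all have level at least $n$. The intersection of these spans is $K$.

(c) If $h$ is a matrix entry of a $d$-dimensional comodule, then the tensor $\Delta h$ has rank at most $d$. It therefore suffices to show that $\Delta h$ has rank at least $m$ for every $h\notin K$.

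Let $t\ge1$ be the largest number of letters in a normal word of $h$. Fix a *shape* of length $t$ occurring in $h$, meaning the sequence of matrices to which the letters belong. A sequence of letters of this shape is specified by a row tuple $\mathbf i$ and a column tuple $\mathbf j$.

The corresponding normal words span a space $M_{\mathbf{ij}}$. We identify it with the tensor product of $t+1$ factors, equal to $K^+$ at critical positions and $K$ elsewhere. Among the nonzero components $h_{\mathbf{ij}}$ of $h$, choose the one with $\mathbf i$ lexicographically largest and then $\mathbf j$ largest.

Let $\mathcal A$ be the set of tuples $\mathbf a$ with $a_\ell\in I_{\tau_\ell}$ and $a_\ell\ne a_{\ell+1}$. Here $\tau_\ell$ is the type of the $\ell$-th letter of the chosen component, or $1$ if that letter has level $0$. Then $|\mathcal A|\ge m(m-1)^{t-1}\ge m$. For $\mathbf a,\mathbf b\in\mathcal A$, we compute the component of $\Delta h$ in $M_{\mathbf{ia}}\otimes M_{\mathbf{bj}}$.

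Terms that lose a letter cannot contribute. In a term that keeps all $t$ letters, a reduction (6) preserves the shape and does one of two things:

- it fixes the row tuple, lowers the column tuple, and leaves two neighbouring columns equal;
- it fixes the column tuple, lowers the row tuple, and leaves two neighbouring rows equal.

Before reduction, a term of $\Delta h_{\mathbf i'\mathbf j'}$ has index tuples $(\mathbf i',\mathbf c)$ on the left and $(\mathbf c,\mathbf j')$ on the right. Suppose it contributes. Since $\mathbf a$ has distinct neighbours, the left factor undergoes no column reduction. Similarly, the right factor undergoes no row reduction. Hence
$$\mathbf a=\mathbf c=\mathbf b,\qquad\mathbf i'\ge\mathbf i,\qquad\mathbf j'\ge\mathbf j.$$
By maximality, $(\mathbf i',\mathbf j')=(\mathbf i,\mathbf j)$ and no reduction occurs. In particular, the component vanishes if $\mathbf a\ne\mathbf b$.

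Now let $\mathbf a=\mathbf b$. By (5) and (6), the critical positions of $(\mathbf i,\mathbf a)$ are those of $(\mathbf i,\mathbf j)$ at which the level falls. The critical positions of $(\mathbf a,\mathbf j)$ are those at which it rises.

Let $\pi:K\to K^+$ be the projection along $k1$. The component is obtained from $h_{\mathbf{ij}}$ by applying $\Delta$ at each noncritical position, and $(\pi\otimes1)\Delta$ or $(1\otimes\pi)\Delta$ at each critical position. The last two maps are injective on $K^+$, with left inverses $1\otimes\varepsilon$ and $\varepsilon\otimes1$. So the component is nonzero.

Thus projecting both tensor factors of $\Delta h$ gives a block diagonal tensor with at least $m$ nonzero blocks. Its rank is at least $m$. ∎

### 6.4. Conclusion

Put $K_0=K$, and obtain $K_{n+1}$ from $K_n$ by Proposition 11 with $m=N+n+1$. Let $H=\bigcup_nK_n$. By (a), its antipode is surjective and not injective.

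Every finite-dimensional $H$-comodule is a comodule over some $K_n$. Applying (c) repeatedly, every $d$-dimensional $H$-comodule is a comodule over $K_{n(d)}$, where $n(d)=\max(0,d-N)$. This proves assertion 2.

Finally, let $f:B\to H$ be a Hopf morphism, where $B$ has bijective antipode. Let $v$ be a $d\times d$ multiplicative matrix over $B$. Let $Y\subseteq H$ be spanned by the entries of all the matrices $f(S^jv)$, $j\in\mathbb Z$.

Each of these matrices, or its transpose, is multiplicative of size $d$. Hence $Y\subseteq K_{n(d)}$. Also $S(Y)=Y$, so by (b) the inclusion $Y\subseteq K_{n+1}$ implies $Y\subseteq K_n$. Therefore $Y\subseteq K$. Entries of multiplicative matrices span $B$, so $f(B)\subseteq K$. ∎
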